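\documentclass[a4paper,12pt]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage[T1]{fontenc}

\newcommand{\dd}{{\rm d}}
\newcommand{\w}{\wedge}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Weff}{W_{\rm eff}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\im}{{\rm im}\,}
\newcommand{\ord}{{\rm ord}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{A Cubic Superpotential for Finite Deformations of Heterotic $G_2$ Systems}
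\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We show that the superpotential of heterotic supergravity on a compact seven dimensional manifold with $G_2$ structure is a homogeneous cubic functional of a generalised frame, a scale factor and the multiplier of one algebraic constraint. Finite deformations of any supersymmetric Minkowski or AdS$_3$ solution therefore obey a quadratic Maurer--Cartan equation. Without the multiplier, every background independent pointwise parametrisation has degree at least six. We then integrate out the massive modes and prove that the resulting series converges. This gives a real analytic superpotential for the finitely many massless fields, whose critical points account for all nearby solutions. As a consequence, the AdS$_3$ radius is locally constant on the space of solutions with a given flux class, and takes at most countably many values there.}

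\begin{document}

\maketitle
\flushbottom

\section{Introduction}

The massless fields of a heterotic compactification are found by linearising the supersymmetry conditions. To decide which of them are true moduli one needs their interactions, and these are encoded in a superpotential. Dimensional reduction delivers this superpotential as a nonlinear functional of infinitely many modes of the metric, flux and gauge field. Two steps are then needed before it describes the light fields. One must control its expansion around a vacuum, and one must eliminate the massive modes.

For the Hull--Strominger system in six dimensions the first step was taken in Ref.~\cite{Ashmore:2018ybe}. In suitable holomorphic variables the expansion stops at cubic order, and finite deformations are governed by an $L_3$ algebra.

For compactifications to three dimensions on a manifold $Y$ with $G_2$ structure $\varphi$, de la Ossa, Larfors, Magill and Svanes \cite{delaOssa:2019} derived the real superpotential
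\be\label{eq:W}
W=\frac14\int_Y e^{-2\phi}\left((H+h\,\varphi)\w\psi-\frac12\,\dd\varphi\w\varphi\right)~.
\ee
Here $\psi=*\varphi$, $\phi$ is the dilaton, $H$ is the flux, and the constant $h$ is proportional to the inverse AdS$_3$ radius in string frame. They showed that the critical points of $W$ are the $\cN=1$ heterotic $G_2$ systems. They also asked whether its expansion truncates in some parametrisation, and suggested by power counting that it might be quartic, with an associated $L_4$ algebra.

The linear theory is now well understood \cite{delaOssa:2017pqy,Clarke:2020,Kupka:2024,delaOssa:2024,McOrist:2024}. Beyond it, the closest results are due to Brongers. He works near a torsion-free standard embedding, with $h=0$, modulo $\alpha'^2$ and with the Hull connection on $TY$. In this setting he constructs a formal effective potential \cite{Brongers:2026a}, and a quartic presentation with four auxiliary fields and four multipliers, which defines an $L_3$ algebra \cite{Brongers:2026b}. On the analytic side, Clarke, Garcia-Fernandez, Moreno and Tipler \cite{Clarke:2026} construct exact large volume solutions from a torsion-free $G_2$ structure and an acyclic instanton, a situation in which the bundle has no deformations to obstruct.

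In this paper we carry out both steps at an arbitrary compact solution, with any torsion, gauge group and cosmological constant, and with no expansion in $\alpha'$. We collect the $G_2$ structure, the $B$-field, the connections and the dilaton into seven generalised vectors $E_a$ of common length $w$, and show that $W$ is equivalent to
\be\label{eq:intro}
\cW=\int_Y\mu_0\left(\frac1{12}\,\varphi^{abc}\langle[E_a,E_b],E_c\rangle+\frac74\,h\,w^3+\Lambda^{ab}\big(\langle E_a,E_b\rangle-w^2\delta_{ab}\big)\right)~.
\ee
The volume form $\mu_0$ and the constants $\varphi^{abc}$ are fixed, so $\cW$ is a homogeneous cubic in $(E,w,\Lambda)$. The degree of a polynomial action can always be lowered by adding enough fields. The point of \eqref{eq:intro} is that a single constraint without derivatives suffices, and that all symmetries act linearly. The deformation algebra is therefore a differential graded Lie algebra. We also prove that the multiplier is needed, since no background independent pointwise parametrisation makes $W$ itself quartic, or even quintic.

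We then prove that the massive modes can be eliminated by a convergent series. The outcome is a real analytic function $\Weff$ of finitely many variables whose critical points give all nearby solutions, whether or not the deformations are obstructed. Convergence has a consequence that a formal series cannot provide: within a fixed flux class, solutions with other values of $h$ cannot accumulate at a given solution.

As in Ref.~\cite{delaOssa:2019}, the connection $\Theta$ on the tangent bundle is an independent field. We show that the cubic form survives when $\Theta$ is tied to the Hull connection, but we do not claim convergence in that version. Our statements are exact for the functional \eqref{eq:W}, which itself approximates string theory only to first order in $\alpha'$.

Several ingredients are borrowed. Generalised frames and their fluxes are familiar from Refs.~\cite{Coimbra:2011,Geissbuhler:2013}. Heterotic superpotentials were related to generalised torsion in Ref.~\cite{Ashmore:2019}, and $W$ was written as a generalised Dirac functional in Ref.~\cite{Brongers:2026a}. Our use of the multiplier resembles Pleba\'nski's formulation of gravity \cite{Plebanski}. The reduction to finite dimensions follows the method of Kuranishi \cite{Kuranishi}, and the application to $h$ parallels a known property of Einstein metrics \cite[Ch.~12]{Besse}.

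Section \ref{sec:bg} fixes our conventions. The cubic form is derived in Section \ref{sec:cubic}, and the effective superpotential in Section \ref{sec:eff}. Section \ref{sec:ads} treats the AdS$_3$ radius, and Section \ref{sec:conc} lists open problems. A gauge fixing argument is given in Appendix \ref{ap:gauge}.

\section{Background}\label{sec:bg}

\subsection{$G_2$ structures}

Throughout, $Y$ is a closed, connected, oriented spin manifold of dimension seven. In a $G_2$ coframe $e^a$, with $\vol=e^{1\cdots7}$, we have
\[
\varphi=\tfrac16\,\varphi_{abc}\,e^{abc}=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}~,
\]
and the standard identities \cite{Bryant}
\be\label{eq:ids}
\varphi_{abc}\varphi_{ade}=\delta_{bd}\delta_{ce}-\delta_{be}\delta_{cd}+\psi_{bcde}~,\qquad
\varphi_{ade}\psi_{bcde}=4\,\varphi_{abc}~.
\ee
We write $(k\times v)_c=\varphi_{abc}k_av_b$, so that $k\times(k\times v)=(k\cdot v)\,k-|k|^2v$. If the dual frame obeys $[e_a,e_b]=C_{abc}\,e_c$, then $\dd\varphi=-\frac14C_{abc}\varphi_{cde}\,e^{abde}$. Hence $\dd\varphi\w\varphi=-\varphi^{abc}C_{abc}\,\vol$ by \eqref{eq:ids}, and
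\be\label{eq:frame}
H\w\psi-\tfrac12\,\dd\varphi\w\varphi=\tfrac16\,\varphi^{abc}\,(H_{abc}+3\,C_{abc})\,\vol~.
\ee

\subsection{Heterotic $G_2$ systems}

We combine the gauge connection and $\Theta$ into a connection $\IA$, with curvature $\IF$, on a principal bundle $P$ with compact structure group. The adjoint bundle $\cG$ carries the form $\kappa=\frac{\alpha'}4(\tr_V-\tr_{TY})$. We use only that $\kappa$ is invariant, symmetric and nondegenerate. The Bianchi identity reads
\be\label{eq:BI}
\dd H=\kappa(\IF\w\IF)~.
\ee
Fix a \emph{reference} $(\varphi_0,\phi_0,\IA_0,H_0)$ that satisfies \eqref{eq:BI}. A \emph{configuration} is a quadruple $x=(\varphi,\phi,\alpha,B)$, where $\alpha\in\Omega^1(\cG)$ and $B\in\Omega^2(Y)$ determine
\be\label{eq:H}
\IA=\IA_0+\alpha~,\qquad
H=H_0+\dd B+\kappa\!\left(\alpha\w\big(2\,\IF_0+\dd_{\IA_0}\alpha+\tfrac13[\alpha\w\alpha]\big)\right)~.
\ee
The pairs $(\IA,H)$ obtained in this way form the \emph{flux class} of the reference. The flux classes partition the solutions of \eqref{eq:BI} and form an affine space over $H^3(Y,\IR)$.

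We use the following result of Ref.~\cite[Sec.~4]{delaOssa:2019}. At fixed $h$, a configuration is a critical point of $W$ if and only if
\be\label{eq:BPS}
\dd(e^{-2\phi}\psi)=0~,\quad \IF\w\psi=0~,\quad H=\tfrac16\,\tau_0\,\varphi-\tau_1\lrcorner\psi-\tau_3~,\quad h=\tfrac13\,\tau_0~,
\ee
where $\dd\varphi=\tau_0\psi+3\tau_1\w\varphi+*\tau_3$. We call such configurations \emph{solutions}. A constant shift of $\phi$ rescales $W$, so $W=0$ at every solution.

The functional $W$ is invariant under the transformations
\be\label{eq:gauge}
\begin{gathered}
\delta\varphi={\cal L}_X\varphi~,\qquad\delta\phi=X(\phi)~,\qquad\delta\alpha=i_X\IF-\dd_\IA r~,\\
\delta B=\kappa(\alpha\w\delta\alpha)+i_XH+2\kappa(r,\IF)-\dd\xi~,
\end{gathered}
\ee
with $X\in\Gamma(TY)$, $r\in\Gamma(\cG)$ and $\xi\in\Omega^1(Y)$. Indeed, \eqref{eq:H} gives
\[
\delta H=\dd\big(\delta B-\kappa(\alpha\w\delta\alpha)\big)+2\kappa(\delta\alpha\w\IF)={\cal L}_XH~.
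\]
Two configurations are \emph{gauge equivalent} if they are joined by a path tangent to these transformations.

\subsection{The generalised tangent bundle}

Let $\IE=TY\oplus\cG\oplus T^*Y$, with sections $u=X+r+\xi$, anchor $\rho u=X$ and pairing $\langle u,u\rangle=\xi(X)+\kappa(r,r)$. Let $D$ be the connection on $\IE$ given by $\IA_0$ and any torsion-free connection on $TY$. The Dorfman bracket is defined by
\be\label{eq:bracket}
\langle[u_1,u_2],u_3\rangle=\langle D_{X_1}u_2,u_3\rangle-\langle D_{X_2}u_1,u_3\rangle+\langle D_{X_3}u_1,u_2\rangle+\cH(u_1,u_2,u_3)~,
\ee
where
\[
\cH(u_1,u_2,u_3)=\tfrac12H_0(X_1,X_2,X_3)+\sum_{\rm cyclic}\kappa\big(\IF_0(X_1,X_2),r_3\big)+\kappa([r_1,r_2],r_3)~.
\]
It does not depend on the torsion-free connection.

We need two standard facts \cite{GarciaFernandez:2013,GarciaFernandez:2015,Coimbra:2014}. First, \eqref{eq:BI} makes $\IE$ a Courant algebroid. Thus $[u,\cdot\,]$ is a derivation of the bracket and the pairing which covers the vector field $\rho u$, and it vanishes when $u$ is an exact one-form. Second, the isometry
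\be\label{eq:U}
U(X+r+\xi)=X+(r+i_X\alpha)+\big(\xi+i_XB-\kappa(i_X\alpha+2r,\alpha)\big)
\ee
takes the bracket built from $(\IA,H)$ in \eqref{eq:H} to the bracket built from $(\IA_0,H_0)$.

\section{The Superpotential as a Cubic Functional}\label{sec:cubic}

Let $\cV$ denote $(TY,\varphi_0)$, regarded as an abstract vector bundle with structure group $G_2$. Indices $a,b,\ldots$ now refer to $G_2$ frames of $\cV$. Choose a $G_2$ connection $\nabla$ on $\cV$, use it to extend $D$ to $\cV^*\otimes\IE$, and set $\mu_0=e^{-2\phi_0}\vol_0$. For
\[
Z=(E,w,\Lambda)\in\Gamma(\cV^*\otimes\IE)\oplus C^\infty(Y)\oplus\Gamma(S^2\cV)
\]
we define
\be\label{eq:cubic}
\begin{split}
\cW(Z)=\int_Y\mu_0\,\Big\{&\tfrac14\,\varphi^{abc}\langle D_{\rho E_a}E_b,E_c\rangle+\tfrac1{12}\,\varphi^{abc}\,\cH(E_a,E_b,E_c)\\
&+\tfrac74\,h\,w^3+\Lambda^{ab}\big(\langle E_a,E_b\rangle-w^2\delta_{ab}\big)\Big\}~.
\end{split}
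\ee
By \eqref{eq:bracket} this is \eqref{eq:intro}, with the bracket at each point computed in a frame that is $\nabla$-parallel at that point. We call $(E,w)$ \emph{admissible} if $w>0$ and $\rho E:\cV\to TY$ is an orientation preserving isomorphism. This is an open condition. We call $(E,w)$ \emph{constrained} if in addition
\be\label{eq:constraint}
\langle E_a,E_b\rangle=w^2\,\delta_{ab}~.
\ee
In this section we prove the following, for every $h$ and every reference, supersymmetric or not.
\begin{itemize}
\item[(A1)] Constrained pairs, modulo local $G_2$ rotations of $\cV$, correspond bijectively to the configurations with $(TY,\varphi)\cong\cV$. This includes all those with $\varphi$ homotopic to $\varphi_0$. On constrained pairs, $\cW=W$.
\item[(A2)] The admissible critical points of $\cW$ are the constrained pairs that describe solutions, each with a unique $\Lambda$.
\item[(A3)] The gauge symmetries act linearly on $Z$. Around any solution, the equation $\delta\cW=0$ is the Maurer--Cartan equation of a differential graded Lie algebra.
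\end{itemize}

\subsection{Comparison of the two functionals}

Given a constrained pair, put $e_a=\rho E_a/w$ and let $\varphi$ be the $G_2$ structure with this frame. Write $E_a/w=e_a+r_a+\xi_a$ and define $\alpha$ by $\alpha(e_a)=r_a$. The constraint fixes the symmetric part of $\xi_a(e_b)$ to be $\delta_{ab}-\kappa(r_a,r_b)$. The antisymmetric part is free, and we call it $B(e_a,e_b)$. Defining the dilaton through $w$, we arrive at
\be\label{eq:dict}
E_a=w\,U(e_a+e^a)~,\qquad w^3\mu_0=e^{-2\phi}\,\vol~.
\ee
Conversely, a configuration and an isomorphism $e:\cV\to(TY,\varphi)$ define a constrained pair by \eqref{eq:dict}. Two such isomorphisms differ by a local $G_2$ rotation. This proves the bijection.

The first term of \eqref{eq:cubic} is homogeneous under multiplication of $E$ by a \emph{function}, because the derivative of the function multiplies $\varphi^{abc}\langle E_b,E_c\rangle=0$. We may therefore extract the factor $w^3$. We remove $U$ by passing to the bracket built from $(\IA,H)$, and evaluate that bracket with the Levi-Civita connection $D^g$ of the metric $g$ of $\varphi$. The result is
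\[
\varphi^{abc}\langle[E_a,E_b],E_c\rangle=w^3\varphi^{abc}\left(3\,g(D^g_{e_a}e_b,e_c)+\tfrac12H_{abc}\right)=\tfrac12\,w^3\varphi^{abc}\,(3\,C_{abc}+H_{abc})~.
\]
Together with \eqref{eq:frame} and $\varphi\w\psi=7\,\vol$, this gives $\cW=W$ and proves (A1).

Varying $\Lambda$ imposes \eqref{eq:constraint}. Near a constrained pair, every $E$ is uniquely of the form $E_a=S_{ab}\tilde E_b$, with $S$ positive and symmetric and $(\tilde E,w)$ constrained. In these variables the last term of \eqref{eq:cubic} is $w^2\,\tr\,\Lambda(S^2-1)$. At $S=1$, the variation of $S$ equates $2w^2\Lambda$ to an expression in $(\tilde E,w)$ and their first derivatives, and so fixes $\Lambda$. The remaining variations give $\delta W=0$ by (A1). This proves (A2).

\subsection{Symmetries and the Maurer--Cartan equation}

Apart from the Courant algebroid and the bundle $\cV$, the functional involves the choices $\mu_0$ and $\nabla$. By the homogeneity just noted, replacing $\mu_0$ by $\chi^3\mu_0$ has the same effect as $Z\mapsto\chi Z$. Replacing $\nabla$ by $\nabla+\vartheta$, where $\vartheta$ is a $\fg_2$-valued one-form, adds to the integrand the term
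\[
\ell^{cd}\,\langle E_c,E_d\rangle~,\qquad \ell^{cd}=-\tfrac14\,\varphi^{ab(c}\,\vartheta(\rho E_a)^{d)}{}_b~.
\]
Elements of $\fg_2$ are annihilated by contraction with $\varphi$, so $\ell$ is traceless. The change of connection therefore has the same effect as $\Lambda\mapsto\Lambda+\ell$, and $\ell$ is linear in both $E$ and $\vartheta$.

These linear maps commute with each other and compose as the changes of $\mu_0$ and $\nabla$ do. They identify the field spaces for all choices with a single vector space $\fg^1$, on which $\cW$ is a well defined cubic form. It follows that any pair of automorphisms of $\IE$ and $\cV$ covering the same orientation preserving diffeomorphism acts linearly on $\fg^1$ and preserves $\cW$.

Let $\fg^0$ be the Lie algebra of pairs of derivations $([u,\cdot\,],\nabla_{\rho u}+\lambda)$, where $\lambda$ is an infinitesimal $G_2$ rotation. Up to such a rotation, its action on the frame is
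\be\label{eq:gaugeE}
\delta E_a=[u,E_a]+\tfrac13\,({\rm div}_{\mu_0}\rho u)\,E_a~,\qquad \delta w=(\rho u)(w)+\tfrac13\,({\rm div}_{\mu_0}\rho u)\,w~.
\ee
Inserting \eqref{eq:dict} and $u=U(X+r+\xi)$, and using \eqref{eq:bracket}, one recovers \eqref{eq:gauge}.

Write $\cW(Z)=\frac16\cW_3(Z,Z,Z)$ with $\cW_3$ symmetric and trilinear. Let $\fg^2$ be the space of linear forms on $\fg^1$ given by integration against a smooth section, and let $\fg^3$ be the dual of $\fg^0$. On $\fg^0\oplus\fg^1\oplus\fg^2\oplus\fg^3$ we let $\fg^0$ act in the natural representations, and we set
\be
\{z_1,z_2\}=\cW_3(z_1,z_2,\cdot\,)~,\qquad \{z,\zeta\}(\gamma)=\zeta(\gamma\cdot z)~,
\ee
for $z,z_i\in\fg^1$, $\zeta\in\fg^2$ and $\gamma\in\fg^0$. The Jacobi identities with an entry in $\fg^0$ hold because these maps are equivariant. For degree reasons the only other identity is
\[
\{z,\{z,z\}\}(\gamma)=\cW_3(z,z,\gamma\cdot z)=0~,
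\]
which is the invariance of $\cW$. We thus have a graded Lie algebra, in which the critical points of $\cW$ are the solutions of $\{Z,Z\}=0$. If $Z_0$ is one of them, then ${\bf d}=\{Z_0,\cdot\,\}$ is a derivation with ${\bf d}^2=0$. The expansion of the superpotential is exactly
\[
\cW(Z_0+z)=\tfrac12\,({\bf d}z)(z)+\tfrac16\,\{z,z\}(z)~,
\]
and $Z_0+z$ is critical if and only if
\be\label{eq:MC}
{\bf d}z+\tfrac12\,\{z,z\}=0~.
\ee
This proves (A3).

Note that $\fg^0$ consists of transformations, not of their parameters. If one resolves it by the parameters $u$ and their own gauge redundancy, as in Ref.~\cite{Brongers:2026b}, the ternary bracket of Ref.~\cite{Roytenberg} appears among the ghosts. It does not enter \eqref{eq:MC}.

\subsubsection*{The Hull connection}

The condition that $\Theta$ be the Hull connection $\nabla^-=D^g-\frac12g^{-1}H$ can also be written with quadratic equations. Let $i,j$ label orthonormal frames of the $SO(7)$ bundle that carries $\Theta$. Introduce $\IE$-valued fields $\bar E_i$ and $K_{ai}$, and a matrix $O_i{}^a$. On constrained pairs, the equations
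\[
\bar E_i-O_i{}^aE_a\in T^*Y~,\qquad\langle\bar E_i,E_a\rangle=0~,\qquad\langle\bar E_i,\bar E_j\rangle=-\delta_{ij}
\]
say that $\bar E_i=U(\bar e_i-\bar e^{\,i})$ for a $g$-orthonormal frame $\bar e_i$. Equation \eqref{eq:bracket} then gives $\langle[E_a,\bar E_i],\bar E_j\rangle=-g(\nabla^-_{\rho E_a}\bar e_i,\bar e_j)$. Let $E_a^\Theta$ be the $\mathfrak{so}(7)$ component of $E_a$. In frames that are parallel for $\nabla$ and $\Theta_0$ at the given point, the Hull condition becomes
\[
K_{ai}=[E_a,\bar E_i]~,\qquad\langle K_{a[i},\bar E_{j]}\rangle+(E^\Theta_a)_{ji}=0~.
\]
Given $\bar e$, these equations determine the new fields and $\Theta$ order by order in $\alpha'$. Adding them to $\cW$ with multipliers leaves the degree equal to three. From here on $\Theta$ is again independent.

\subsection{The multiplier cannot be removed}\label{sec:nogo}

At a point of $Y$, the data $(\varphi,\phi-\phi_0,\alpha,B)$ range over a finite dimensional manifold. By a \emph{pointwise parametrisation} we mean an analytic chart of this manifold, centred at the reference, which is equivariant for linear actions of $G_2$ and the gauge group on the coordinates $p$. Applied fibrewise, it parametrises the configurations near any reference. We say that it has degree at most $d$ if $W$ is a polynomial of degree at most $d$ in $p$ for every $Y$, every reference and every $h$. This is the background independence that \eqref{eq:cubic} enjoys. Coordinates linear in the coframe, $e^{-2\phi}$, $\alpha$ and $B$ have degree at most eight. We now show that $d\ge6$ always.

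The diagonal subgroup $\mathbb Z_2^3\subset G_2$ acts on the seven axes by its seven nontrivial characters. Its fixed configurations have $\alpha=B=0$ and a coframe $x_ie^i$ (no sum), with arbitrary dilaton. They correspond to an eight dimensional linear space of coordinates $p$, to which we restrict. The seven monomials of $\varphi$ define the lines $L=\{i,j,k\}$ of the Fano plane. Put
\[
m=e^{-2(\phi-\phi_0)}\,x_1\cdots x_7~,\qquad\Psi_L=\frac{m}{x_ix_jx_k}~.
\]
We evaluate $W$ on constant $p$ for three types of reference, all with trivial $\IA_0$ and constant $\phi_0$.
\begin{itemize}
\item The flat torus with $H_0=0$ and $h\neq0$ gives a nonzero multiple of $m$.
\item The flat torus with $H_0=e^{ijk}$ and $h=0$ gives a nonzero multiple of $\Psi_L$.
\item The nilmanifold whose only structure equation is $\dd e^i=e^{jk}$, with $H_0=0$ and $h=0$, gives a nonzero multiple of $\Psi_L\,x_i^2$, by \eqref{eq:frame}.
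\end{itemize}
All these functions are therefore polynomials of degree at most $d$, and each $x_i^2$ is a rational function of $p$.

Suppose that $d\le5$. Since $x_1^2/x_2^2$ is not constant, there is an irreducible polynomial $q$ for which the integers $n_i=-\ord_q(x_i^2)$ are not all equal. The group $G_2$ contains an element of order seven that permutes the axes cyclically, and hence also the lines. It acts linearly on our eight dimensional space. As the $n_i$ are not all equal, the seven images of $q$ are pairwise non-proportional. The polynomial $m$ is invariant and has degree less than seven, so $q$ does not divide it. Consequently
\[
\ord_q\Psi_L=\tfrac12(n_i+n_j+n_k)~,\qquad0\le\ord_q(\Psi_L\,x_i^2)=\tfrac12(n_j+n_k-n_i)~.
\]
Adding two of these inequalities shows that every $n_i\ge0$. Some $n_i$ is positive, and each of the three lines through $i$ must then contain another point with positive $n$. Thus $\sum_in_i\ge4$. Summing the orders of one $\Psi_L$ along the seven images of $q$, we find
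\[
\deg\Psi_L\ \ge\ \sum_{L'}\ord_q\Psi_{L'}=\tfrac32\sum_in_i\ \ge\ 6~,
\]
which is a contradiction.

In summary, the quartic truncation suggested in Ref.~\cite{delaOssa:2019} cannot be achieved by a background independent pointwise change of variables, whereas one algebraic constraint brings the degree down to three.

\section{The Effective Superpotential}\label{sec:eff}

We now take the reference to be a solution $x_0$ with parameter $h_0$. To include all nearby solutions we also let the parameters vary,
\[
h_0\to h_0+\epsilon~,\qquad H_0\to H_0+\eta~,\qquad\nu=(\epsilon,\eta)\in\IR\oplus H^3(Y,\IR)~,
\]
with $\eta$ harmonic. We write $W_\nu$ and $\cW_\nu$ for the resulting functionals, which are affine in $\nu$. Let $\sH$ be the kernel of the Hessian of $W$ at $x_0$ modulo gauge transformations. This is the space of massless fields, and it is finite dimensional.

In this section we construct, for $(t,\nu)$ near the origin of $\sH\oplus\IR\oplus H^3(Y,\IR)$, smooth configurations $x(t,\nu)$ with $x(0,0)=x_0$ and the following properties.
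\begin{itemize}
\item[(B1)] The function $\Weff(t,\nu)=W_\nu(x(t,\nu))$ is real analytic. At $\nu=0$ it is a convergent sum over trivalent trees, beginning with \eqref{eq:yukawa}.
\item[(B2)] The configuration $x(t,\nu)$ is a solution with parameters $\nu$ if and only if $\partial_t\Weff(t,\nu)=0$.
\item[(B3)] Every solution $(\varphi,\phi,\IA,H,h)$ of \eqref{eq:BI} and \eqref{eq:BPS} that is sufficiently close to $x_0$ in the $C^\infty$ topology is gauge equivalent to some $x(t,\nu)$. Moreover $(t,\nu)\to0$ as the solution tends to $x_0$.
\end{itemize}

\subsection{The Hessian}

Let $Z_0=(E^0,1,\Lambda_0)$, with $E^0_a=e_a+e^a$, be the critical point that describes $x_0$. The orthogonal complement of the $E^0_a$ in $\IE$ is a bundle $\cQ\cong TY\oplus\cG$. We decompose a deformation as
\[
w=1+s~,\quad\Lambda=\Lambda_0+\Lambda'~,\quad
E_a=E^0_a+\left(s\,\delta_{ab}+\tfrac13\varphi_{abc}\beta_c+\sigma_{ab}\right)E^0_b+\cX_a~,
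\]
with $\sigma$ symmetric and $\cX\in\Omega^1(\cQ)$. We have omitted a term in the $\bf14$, which can be removed by a unique small $G_2$ rotation.

The constraint has the form $2\sigma+(\text{quadratic terms})=0$. It determines $\sigma=\cO(p^2)$ pointwise and analytically in terms of
\[
p=(s,\beta,\cX)\in\Gamma(\cF)~,\qquad\cF=\IR\oplus TY\oplus(T^*Y\otimes\cQ)~.
\]
By (A1), $p$ is a chart on the configurations near $x_0$. Its components are the fields of the linear theory of Ref.~\cite{delaOssa:2024}.

Choose positive definite metrics on all bundles, and use them and $\mu_0$ to define an $L^2$ product $(\cdot,\cdot)$, adjoints and gradients. Let $\ID$ be the Hessian of $W(p)$ at $p=0$. Let $R_{p,\nu}\,u$ be the variation of $p$ under \eqref{eq:gauge}, for $u=X+r+\xi$, and put $R=R_{0,0}$. Gauge invariance gives the self-adjoint complex
\be\label{eq:complex}
0\to\Omega^0\xrightarrow{\ \dd\ }\Gamma(\IE)\xrightarrow{\ R\ }\Gamma(\cF)\xrightarrow{\ \ID\ }\Gamma(\cF)\xrightarrow{\ R^\dagger\ }\Gamma(\IE)\xrightarrow{\ \dd^\dagger\ }\Omega^0\to0~.
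\ee
Ellipticity of the linearised system is known in other variables \cite{Clarke:2020,delaOssa:2024}. We verify it here in the form that we need.

The quadratic terms of $4\cW$ that contain a derivative of $\delta E=E-E^0$ are
\[
\varphi^{abc}\left(\langle\partial_a\delta E_b,\delta E_c\rangle+(\rho\,\delta E_a)^d\,\langle\partial_d\delta E_b,E^0_c\rangle\right)~.
\]
From \eqref{eq:ids} we have $\varphi_{abc}\varphi_{bde}\varphi_{cdf}=-3\varphi_{aef}$. Up to total derivatives and terms without derivatives, the expression above at $\sigma=0$ is therefore
\[
\varphi^{abc}\langle\partial_a\cX_b,\cX_c\rangle+2\,(\rho\cX_a)^d\,\partial_d\beta_a-\varphi^{abc}(\partial_a\beta_b)\,\beta_c+6\,s\,\partial_a\beta_a~.
\]
Let $k$ be a unit covector and put $\hat k=k-k^\sharp\in\cQ$. Then $\langle\hat k,v\rangle=k(\rho v)$ for $v\in\cQ$, and $\langle\hat k,\hat k\rangle=-1$. The kernel of the symbol of $\ID$ is given by
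\be\label{eq:symD}
k\cdot\beta=0~,\qquad(k\times\cX)_a+\beta_a\,\hat k=0~,\qquad3s\,k_a+(k\times\beta)_a+\langle\cX_a,\hat k\rangle=0~.
\ee
For $u=u^+_aE^0_a+u^-$ with $u^-\in\cQ$, equations \eqref{eq:gaugeE} and \eqref{eq:bracket} give the symbol of $R$,
\be\label{eq:symR}
s=\tfrac13\big(k\cdot u^++\langle\hat k,u^-\rangle\big)~,\qquad\beta=-k\times u^+~,\qquad\cX_a=u^+_a\,\hat k-k_a\,u^-~.
\ee
Substitution confirms that \eqref{eq:symR} solves \eqref{eq:symD}.

Conversely, take any solution of \eqref{eq:symD}. Since $\beta\perp k$, we can remove $\beta$ by a choice of $u^+$. Then $k\times\cX=0$, so $\cX_a$ is proportional to $k_a$ and can be removed by a choice of $u^-$. The last equation now gives $s=0$. Finally, \eqref{eq:symR} vanishes precisely when $(u^+,u^-)$ is proportional to $(k,\hat k)$, that is, when $u$ is proportional to the one-form $k$. The first half of the symbol sequence is thus exact, and the second half follows by taking adjoints. No assumption on the signature of $\kappa$ has been made.

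Hodge theory now gives the orthogonal decomposition
\be\label{eq:hodge}
\Gamma(\cF)=\im R\,\oplus\,\sH\,\oplus\,\im\ID~,\qquad\sH=\ker\ID\cap\ker R^\dagger~,
\ee
with $\ker R^\dagger=\sH\oplus\im\ID$. On $\im\ID$ the operator $\ID$ has an inverse that gains one derivative. We denote the projection onto $\im\ID$ by $\Pi$.

\subsection{Integrating out the massive modes}

We take $z=(p,\sigma,\Lambda')$ in the Sobolev space ${\cal B}=L^2_6\times L^2_6\times L^2_5$, and put ${\cal B}'=L^2_5\times L^2_5\times L^2_6$. The gradient of $\cW_\nu$ with respect to $z$ is
\be\label{eq:grad}
{\rm grad}\,\cW_\nu(Z_0+z)={\mathsf L}z+Q(z)+J_\nu(Z_0+z)~.
\ee
Here $Q={\rm grad}\,\cW$ is quadratic, and $J_\nu={\rm grad}(\cW_\nu-\cW)$ is quadratic in its argument and linear in $\nu$. The $p$ and $\sigma$ components of \eqref{eq:grad} contain at most one derivative of $E$ and none of $\Lambda$. The $\Lambda'$ component is algebraic in $E$ and $w$. Since $L^2_5$ and $L^2_6$ are algebras in seven dimensions, \eqref{eq:grad} is a continuous polynomial map from $\cal B$ to ${\cal B}'$.

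Its linear part has the block form
\[
{\mathsf L}=\begin{pmatrix}\ID&N^\dagger&0\\N&N'&2\\0&2&0\end{pmatrix}~,
\]
where $N$ and $N'$ are operators of order at most one. The last row is the linearised constraint. The upper left entry is $\ID$ because $Z_0$ is critical and $\sigma=\cO(p^2)$ on the constraint. We define the propagator $\IG:{\cal B}'\to{\cal B}$ by $\IG(y_1,y_2,y_3)=(p,\sigma,\Lambda')$, where
\[
\sigma=\tfrac12\,y_3~,\qquad p=\ID^{-1}\Pi\,(y_1-N^\dagger\sigma)~,\qquad\Lambda'=\tfrac12\,(y_2-Np-N'\sigma)~.
\]
This operator is bounded, and $\IG{\mathsf L}z=z$ whenever $p\in\im\ID$. Its kernel is given by $\Pi y_1=y_2=y_3=0$. A massless field $t\in\sH$ lifts to $\hat t=(t,0,-\frac12Nt)$, which satisfies ${\mathsf L}\hat t=0$.

Consider the equation
\be\label{eq:fixed}
z=\hat t-\IG\big(Q(z)+J_\nu(Z_0+z)\big)~.
\ee
By the properties of $\IG$, it is equivalent to three conditions: $R^\dagger p=0$, the component of $p$ in $\sH$ is $t$, and the gradient \eqref{eq:grad} lies in $\ker\IG$. The last condition consists of the field equations of $\sigma$, $\Lambda'$ and the massive part of $p$.

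By the analytic implicit function theorem, \eqref{eq:fixed} has a unique small solution $z(t,\nu)$, which is real analytic in $(t,\nu)$. It satisfies the constraint, so it defines a configuration $x(t,\nu)$, and
\be
\Weff(t,\nu)=\cW_\nu\big(Z_0+z(t,\nu)\big)
\ee
is real analytic.

At $\nu=0$ the series is explicit. Write $Q(z)=Q(z,z)$ with $Q$ symmetric and bilinear. The term of order $n$ in $t$ is given by
\[
z_1=\hat t~,\qquad z_n=-\sum_{i+j=n}\IG\,Q(z_i,z_j)~.
\]
This is a sum over the planar binary trees with $n$ leaves, of which there are at most $4^{n-1}$. It converges for $\|\hat t\|<1/(4C)$, where $C$ is the norm of the bilinear map $\IG Q$. Inserting it into $\cW(Z_0+z)=\frac12(z,{\mathsf L}z)+\cW(z)$, and using $(z_2,{\mathsf L}z_2)=-(z_2,Q(\hat t))$, we obtain
\be\label{eq:yukawa}
\Weff(t,0)=\cW(\hat t\,)-\tfrac12\,\big(Q(\hat t\,),\IG\,Q(\hat t\,)\big)+\cO(t^5)~.
\ee
This proves (B1). In particular, the Yukawa couplings are obtained by evaluating \eqref{eq:cubic} itself on the massless modes.

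\subsection{The critical locus}

Let $p=p(t,\nu)$ and let $\cE={\rm grad}\,W_\nu(p)$. As the equations of $\sigma$ and $\Lambda'$ hold, $\cE$ is the $p$ component of \eqref{eq:grad}. Hence $\Pi\cE=0$, and by \eqref{eq:hodge}
\be\label{eq:residual}
\cE=\theta+Ru~,\qquad\theta\in\sH~,\quad u\perp\ker R~.
\ee
In particular $\dd^\dagger u=0$. Ellipticity of \eqref{eq:complex} then gives $u\in L^2_6$ and $\|u\|_{L^2_1}\le C_1\|Ru\|_{L^2}$.

We first check that $x(t,\nu)$ is smooth. The pair $(p,u)$ lies in $L^2_6\subset C^2$ and solves the quasilinear first order system
\[
\cE(p)-Ru=\theta~,\qquad R^\dagger p=0~,\qquad\dd^\dagger u=0~,
\]
whose coefficients and right hand side are smooth. Its symbol is injective at $p=0$, by exactness of the symbol sequence of \eqref{eq:complex}, and so it is injective for small $p$. Elliptic regularity shows that $p$ and $u$ are smooth.

Next, $p-t\in\im\ID$ is orthogonal to $\cE$, and the same holds for its derivatives in $t$. Therefore
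\[
\partial_t\Weff=\theta~.
\]
If $x(t,\nu)$ is a solution, then $\cE=0$ and so $\theta=0$. Suppose conversely that $\theta=0$. Gauge invariance of $W_\nu$ gives $(R_{p,\nu}u,\cE)=0$. By \eqref{eq:gauge}, $R_{p,\nu}$ is a first order operator whose coefficients depend smoothly on $\nu$, $p$ and the first derivatives of $p$. It follows that
\[
\|Ru\|^2_{L^2}=\big((R-R_{p,\nu})u,\,Ru\big)\le C_2\,\big(\|p\|_{C^1}+|\nu|\big)\,\|Ru\|^2_{L^2}~.
\]
For small $(t,\nu)$ this forces $Ru=0$, and hence $\cE=0$. This proves (B2).

Finally, consider any solution $(\varphi,\phi,\IA,H,h)$ close to $x_0$. By \eqref{eq:BI}, the difference between $H-H_0$ and the Chern--Simons term in \eqref{eq:H} is closed. Hodge theory writes it as $\eta+\dd B$, with $\eta$ harmonic and with $\eta$ and $B$ small. We thus have a critical point of $W_\nu$ near $x_0$, for a small $\nu$.

By Appendix \ref{ap:gauge}, this critical point is gauge equivalent to one with $R^\dagger p=0$ and $p$ small in $L^2_6$. The fields $\sigma$ and $\Lambda'$ assigned to it by (A2) are small in $L^2_6$ and $L^2_5$ respectively. The resulting $z$ solves \eqref{eq:fixed}, with $t$ the component of $p$ in $\sH$. Uniqueness gives $z=z(t,\nu)$, which proves (B3).

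As an illustration, take the flat torus with trivial $\IA_0$ and $H_0=0$, $h_0=0$. The operators in \eqref{eq:complex} then have constant coefficients and no terms of order zero, so $\sH$ consists of the constant fields. A constant $p$ has a constant gradient, and hence $p(t,0)=t$. If $r_a$ is the $\cG$ component of $\cX_a$, then \eqref{eq:cubic} gives the exact result
\[
\Weff(t,0)=\tfrac1{12}\,\varphi^{abc}\,\kappa([r_a,r_b],r_c)\int_Y\mu_0~.
\]
Obstructions therefore do occur, and no quadratic functional could replace $\cW$.

\section{The AdS$_3$ Radius}\label{sec:ads}

Fix $Y$, $P$, $\kappa$ and a flux class, and consider the set of all solutions in this class, with arbitrary $h$ and with the $C^\infty$ topology. We show the following.
\begin{itemize}
\item[(C)] The function $h=\frac13\tau_0$ is locally constant on this set, and takes at most countably many values.
\end{itemize}

For a differentiable family of solutions the argument is short. The functional $W_\nu$ vanishes along the family, and so does its variation with respect to the fields. Its variation with respect to the parameters must then vanish as well, which gives
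\be\label{eq:dh}
7\,\delta h\int_Ye^{-2\phi}\,\vol=-\int_Ye^{-2\phi}\,\delta\eta\w\psi~.
\ee
At fixed flux class this reduces to the condition $\delta h=0$ of the linear theory \cite{delaOssa:2024}. As a check, the solution on $S^3\times T^4$ with sphere radius $l$ has $H=\frac2l\,e^{123}$ and $h=\frac4{7l}$. Varying $l$ gives $\delta\eta=\frac{4\delta l}{l^2}\,e^{123}$ and $7\delta h=-\frac{4\delta l}{l^2}$, in agreement with \eqref{eq:dh}.

This argument does not exclude a sequence of solutions $x_n\to x_0$ with $h_n\neq h_0$. Suppose that such a sequence exists in the given flux class. By (B2) and (B3), the origin then lies in the closure of
\[
\Sigma=\big\{(t,\epsilon)\ :\ \partial_t\Weff(t,\epsilon,0)=0~,\ \epsilon\neq0\big\}~,
\]
and this set is semianalytic by (B1). The curve selection lemma \cite{Lojasiewicz} states that a point in the closure of a semianalytic set is the initial point of an analytic arc that otherwise lies in the set. We obtain an arc $(t(\tau),\epsilon(\tau))$ that starts at the origin and lies in $\Sigma$ for $\tau>0$.

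By (B2), this arc defines a differentiable family of solutions with $\eta=0$. Equation \eqref{eq:dh} makes $\epsilon$ constant along it, and hence zero. This is a contradiction, so $h$ is locally constant. The space of smooth fields is separable and metrisable, and a locally constant function on any subset of it has countable range. This proves (C).

In particular, a smooth Minkowski solution is never a $C^\infty$ limit of AdS$_3$ solutions in its own flux class. If flux quantisation selects countably many classes, then the string frame AdS$_3$ radius takes at most countably many values in units of $\sqrt{\alpha'}$.

If $b_3(Y)=0$ there is only one flux class. The rescaling
\[
(\varphi,H,\alpha',h)\to(c^3\varphi,\,c^2H,\,c^2\alpha',\,h/c)
\]
then shows that $\alpha'\tau_0^2$ is constant along every continuous family of exact solutions with fixed bundles, even when $\alpha'$ is allowed to vary. This gives a test for families on squashed spheres such as those proposed in Ref.~\cite{delaOssa:2021}, which we have not re-examined.

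\section{Conclusions and Outlook}\label{sec:conc}

We have written the superpotential of heterotic $G_2$ systems as a homogeneous cubic functional with linearly realised symmetries. This answers the truncation question of Ref.~\cite{delaOssa:2019} at every solution, with a degree one lower than was anticipated there and attained in Ref.~\cite{Brongers:2026b}. We have also reduced the functional to a convergent superpotential for the massless fields. Near any compact solution, the heterotic $G_2$ system thereby becomes a finite set of analytic equations. By Artin's approximation theorem \cite{Artin}, any formal curve of solutions of these equations agrees, to any prescribed order, with a convergent one.

Several questions remain. The family $x(t,\nu)$ contains every nearby solution, but we have not determined when two of its members are gauge equivalent. One expects this to be governed by the symmetry group of $x_0$. The bound of Section \ref{sec:nogo} does not cover parametrisations that involve derivatives or are tailored to one background. When $\Theta$ is the Hull connection the field equations are of higher order, and the analysis of Section \ref{sec:eff} does not apply as it stands.

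Finally, $\cW$ has a single cubic interaction and an elliptic kinetic complex, as does Chern--Simons theory. It may therefore be a useful starting point for extending the one-loop computation of Ref.~\cite{delaOssa:2024} to higher loops.

\appendix

\section{Gauge Fixing}\label{ap:gauge}

Let $x$ be a smooth configuration with parameters $\nu$, such that $(x,\nu)$ is close to $(x_0,0)$ in $C^9$. We show that $x$ is gauge equivalent to a smooth configuration with $R^\dagger p=0$, and that $p\to0$ in $L^2_6$ as $(x,\nu)\to(x_0,0)$.

Take a small $u=X+r+\xi\in L^2_7(\IE)$. For $0\le\tau\le1$, let $\gamma_\tau$ be the automorphism of $P$ given by the gauge transformation $e^{-\tau r}$, followed by $\IA_0$-parallel transport along the geodesics $\exp(\tau X)$ of the reference metric. It covers a diffeomorphism, since $X$ is small in $C^1$.

Pull back $(\varphi,\phi,\IA,H)$ by $\gamma_\tau$. The first three fields then evolve according to \eqref{eq:gauge}, with the generators $(X_\tau,r_\tau)$ of $\gamma_\tau$. Define $B_\tau$ by integrating the last equation of \eqref{eq:gauge}, using these generators, the pulled back $H$ and the fixed one-form $\xi$. Both sides of the equation for $H$ in \eqref{eq:H} then have $\tau$-derivative ${\cal L}_{X_\tau}\gamma_\tau^*H$, so that equation continues to hold. For smooth $u$, the endpoint $x^u$ is thus gauge equivalent to $x$.

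The value of $p(x^u)$ at $y\in Y$ is a function of $y$ and of the one-jet of $u$ at $y$. This function is built smoothly from $\nu$, and from $x$ and its first derivatives along the geodesic from $y$. It is therefore smooth, and it depends continuously in $C^8$ on $(x,\nu)$. By the composition lemma for Sobolev spaces, $u\mapsto p(x^u)$ is a $C^1$ map from $L^2_7$ to $L^2_6$. The map and its derivative are jointly continuous in $(u,x,\nu)$, and the derivative at $(0,x_0,0)$ is $R$.

Now consider the equation
\be\label{eq:gf}
R^\dagger p(x^u)+\dd\dd^\dagger u=0~.
\ee
Its linearisation is the Laplacian $\Delta=R^\dagger R+\dd\dd^\dagger$ of the elliptic complex \eqref{eq:complex}, and its left hand side is always orthogonal to $\ker\Delta$. The implicit function theorem gives a small solution $u\perp\ker\Delta$, which depends continuously on $(x,\nu)$ and vanishes at $(x_0,0)$.

For fixed smooth $x$, equation \eqref{eq:gf} is a quasilinear second order system for $u$ with smooth coefficients. It is elliptic because its symbol is close to that of $\Delta$, and so $u$ is smooth. Since $R\,\dd=0$, the two terms in \eqref{eq:gf} are orthogonal and vanish separately. Hence $R^\dagger p(x^u)=0$, as required.

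\begin{thebibliography}{99}

\bibitem{Ashmore:2018ybe}
A.~Ashmore, X.~de la Ossa, R.~Minasian, C.~Strickland-Constable and E.~E.~Svanes, \emph{Finite deformations from a heterotic superpotential: holomorphic Chern--Simons and an $L_\infty$ algebra}, JHEP {\bf 10} (2018) 179, arXiv:1806.08367.

\bibitem{delaOssa:2019}
X.~de la Ossa, M.~Larfors, M.~Magill and E.~E.~Svanes, \emph{Superpotential of three dimensional $\cN=1$ heterotic supergravity}, arXiv:1904.01027.

\bibitem{delaOssa:2017pqy}
X.~de la Ossa, M.~Larfors and E.~E.~Svanes, \emph{The infinitesimal moduli space of heterotic $G_2$ systems}, arXiv:1704.08717.

\bibitem{Clarke:2020}
A.~Clarke, M.~Garcia-Fernandez and C.~Tipler, \emph{$T$-dual solutions and infinitesimal moduli of the $G_2$-Strominger system}, Adv. Theor. Math. Phys. {\bf 26} (2022) 1669, arXiv:2005.09977.

\bibitem{Kupka:2024}
J.~Kupka, C.~Strickland-Constable, E.~E.~Svanes, D.~Tennyson and F.~Valach, \emph{BPS complexes and Chern--Simons theories from $G$-structures in gauge theory and gravity}, arXiv:2406.03550.

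\bibitem{delaOssa:2024}
X.~de la Ossa, M.~Larfors, M.~Magill and E.~E.~Svanes, \emph{Quantum aspects of heterotic $G_2$ systems}, arXiv:2412.14715.

\bibitem{McOrist:2024}
J.~McOrist, M.~Sticka and E.~E.~Svanes, \emph{The physical moduli of heterotic $G_2$ string compactifications}, arXiv:2409.13080.

\bibitem{Brongers:2026a}
B.~Brongers, \emph{Derived deformation theory of heterotic $G_2$ systems near the standard embedding}, arXiv:2609.35071.

\bibitem{Brongers:2026b}
B.~Brongers, \emph{Cyclic $L_3$ models and holomorphic reduction in heterotic $G_2$ deformation theory}, arXiv:2610.03301.

\bibitem{Clarke:2026}
A.~Clarke, M.~Garcia-Fernandez, A.~J.~Moreno and C.~Tipler, \emph{Large volume solutions of the heterotic system in dimension seven}, arXiv:2612.12204.

\bibitem{Coimbra:2011}
A.~Coimbra, C.~Strickland-Constable and D.~Waldram, \emph{Supergravity as generalised geometry I: type II theories}, arXiv:1107.1733.

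\bibitem{Geissbuhler:2013}
D.~Geissb\"uhler, D.~Marqu\'es, C.~N\'u\~nez and V.~Penas, \emph{Exploring double field theory}, arXiv:1304.1472.

\bibitem{Ashmore:2019}
A.~Ashmore, C.~Strickland-Constable, D.~Tennyson and D.~Waldram, \emph{Heterotic backgrounds via generalised geometry: moment maps and moduli}, arXiv:1912.09981.

\bibitem{Plebanski}
J.~F.~Pleba\'nski, \emph{On the separation of Einsteinian substructures}, J. Math. Phys. {\bf 18} (1977) 2511.

\bibitem{Kuranishi}
M.~Kuranishi, \emph{New proof for the existence of locally complete families of complex structures}, in Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer (1965).

\bibitem{Besse}
A.~L.~Besse, \emph{Einstein Manifolds}, Springer (1987).

\bibitem{Bryant}
R.~L.~Bryant, \emph{Some remarks on $G_2$-structures}, arXiv:math/0305124.

\bibitem{GarciaFernandez:2013}
M.~Garcia-Fernandez, \emph{Torsion-free generalized connections and heterotic supergravity}, arXiv:1304.4294.

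\bibitem{GarciaFernandez:2015}
M.~Garcia-Fernandez, R.~Rubio and C.~Tipler, \emph{Infinitesimal moduli for the Strominger system and Killing spinors in generalized geometry}, arXiv:1503.07562.

\bibitem{Coimbra:2014}
A.~Coimbra, R.~Minasian, H.~Triendl and D.~Waldram, \emph{Generalised geometry for string corrections}, arXiv:1407.7542.

\bibitem{Roytenberg}
D.~Roytenberg and A.~Weinstein, \emph{Courant algebroids and strongly homotopy Lie algebras}, Lett. Math. Phys. {\bf 46} (1998) 81.

\bibitem{Lojasiewicz}
S.~\L ojasiewicz, \emph{Ensembles semi-analytiques}, IHES lecture notes (1965).

\bibitem{delaOssa:2021}
X.~de la Ossa and M.~Galdeano, \emph{Families of solutions of the heterotic $G_2$ system}, arXiv:2111.13221.

\bibitem{Artin}
M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. {\bf 5} (1968) 277.

\end{thebibliography}

\end{document}
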